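\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Closed-form primordial bispectrum in warm $k$-inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tree-level bispectrum of warm $k$-inflation is obtained in closed form at leading order in slow roll, for every momentum triangle and every ratio of thermal to vacuum power. It contains only rational functions and logarithms. The interference of thermal and vacuum fluctuations has exactly the cold shape, and all dilogarithms cancel in the purely thermal term. At every temperature the equilateral nonlinear parameter lies between $-0.34/c_s^2$ and $-0.26/c_s^2$, which corrects the earlier estimate $f_{NL}\sim(1/c_s^2+r/\LL_X)^2$. Together with the background equations this gives $|f_{NL}|\gtrsim3.1\,(1+r/\LL_X)/\epsilon$. The coefficient of the folded logarithm and the angular dependence of the squeezed limit are found exactly. The formula holds for any kinetic Lagrangian driven by white noise at weak friction, a case whose full shape has so far been computed numerically.
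\end{abstract}
\maketitle

\section{Introduction}

In cold inflation the seeds of structure are vacuum fluctuations of the inflaton. In warm inflation \cite{Berera1995} the inflaton keeps a radiation bath alive through friction, and the accompanying thermal noise is a second source of fluctuations. Both sources give nearly scale-invariant spectra, so one looks to higher correlations to tell them apart.

Inflation can also be driven by kinetic terms alone \cite{Armendariz1999}. The warm version of this $k$-inflation model was constructed in Refs.~\cite{Peng2016,Peng2018}. Its sound speed $c_s$ is small and its derivative interactions are strong, which makes the bispectrum a sensitive test.

The bispectrum of canonical warm inflation was studied in Refs.~\cite{Moss2007,Bastero2014,Mirbabayi2022}. For warm $k$-inflation, Shen \emph{et al.}~\cite{Shen2023} used an overdamped Langevin equation and a freeze-out approximation. They concluded that $f_{NL}\sim(1/c_s^2+r/\LL_X)^2$, where $r=\Gamma/3H$ measures the dissipation. Zhang \emph{et al.}~\cite{Zhang2026}, in a model with an additional derivative coupling, pointed out that friction is weak on the stable branch and that inertia must be kept. They expressed the bispectrum as a retarded time integral. The same integrals occur in the effective theory of dissipative inflation \cite{LopezNacir2012,Salcedo2024}. They have been evaluated numerically and compared with Planck data in Refs.~\cite{Salcedo2026a,Salcedo2026b}, which keep only the noise-sourced fluctuations. Those works find that the kinetic vertices give $f_{NL}\propto c_s^{-2}$, and Ref.~\cite{Salcedo2026b} derives the squeezed scaling and the convergence conditions. A logarithmic rise towards the fold is discussed in Ref.~\cite{Yang2026}. Weak friction is the difficult regime numerically, because the integrands oscillate and converge slowly. To our knowledge no closed form for the full shape is available.

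Here these integrals are evaluated exactly in the weak-friction limit, which is the slow-roll limit of warm $k$-inflation. Vacuum fluctuations, thermal fluctuations and their interference are all kept. The main result is Eq.~(\ref{main}). It gives the whole shape in elementary functions and interpolates between the cold bispectrum and the noise-dominated one.

Section II sets up the model and specifies the limit. Section III calculates the $\delta N$ part and the intrinsic part of the non-Gaussianity and discusses the consequences. Section IV concludes.

\section{THE FRAMEWORK OF WARM K-INFLATION}

The inflaton Lagrangian of the model is
\begin{equation}\label{model}
\LL(X,\phi)=K(\phi)X+X^2,\qquad X=\tfrac12 g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi .
\end{equation}
The field loses energy at the rate $\Gamma\dot\phi^2$ to radiation of temperature $T$. For any Lagrangian $\LL(X,\phi)$ define
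\begin{equation}
\MM=\LL_X+2X\LL_{XX},\qquad c_s^2=\frac{\LL_X}{\MM},\qquad r=\frac{\Gamma}{3H},\qquad Q=\frac{r}{\MM}.
\end{equation}
Absence of ghost and gradient instabilities requires $\MM>0$ and $\LL_X>0$.

For quasi-stationary radiation, $\rho_\gamma=\Gamma\dot\phi^2/4H=3rX/2$. In the model (\ref{model}) the total density and pressure then obey $\rho=X(X+\LL_X+3r/2)$ and $\rho+p=2X(\LL_X+r)$. Since $X=\MM(1-c_s^2)/4$, we have
\begin{equation}\label{eps}
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{3(\rho+p)}{2\rho}=\frac{12\,(c_s^2+Q)}{1+3c_s^2+6Q}.
\end{equation}
Both $c_s^2$ and $Q$ are positive, so for $\epsilon\ll1$
\begin{equation}\label{sumrule}
c_s^2+Q\simeq\frac{\epsilon}{12},\qquad \frac1{c_s^2}\simeq\frac{12}{\epsilon}\left(1+\frac{r}{\LL_X}\right).
\end{equation}
Thus $Q$ is a slow-roll quantity even when $r\gg\LL_X$, in agreement with Ref.~\cite{Zhang2026}.

Write the perturbed field as $\phi(t+\psi(t,\bm x))$. On a fixed de Sitter background with constant coefficients, the Lagrangian through cubic order is \cite{Chen2007,Cheung2008}
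\begin{equation}\label{cubic}
\LL=X\MM\left[\dot\psi^2-c_s^2\frac{(\nabla\psi)^2}{a^2}
+(1-c_s^2)\left(g\,\dot\psi^3-\dot\psi\frac{(\nabla\psi)^2}{a^2}\right)\right],\qquad
g=1+\frac{2X\LL_{XXX}}{3\LL_{XX}} .
\end{equation}
The model (\ref{model}) has $g=1$, but we leave $g$ and $c_s$ arbitrary. With friction and Gaussian thermal noise, the linear equation is \cite{Peng2018,Shen2023}
\begin{equation}\label{langevin}
\ddot\psi_{\bm k}+3H(1+Q)\dot\psi_{\bm k}+\frac{c_s^2k^2}{a^2}\psi_{\bm k}=\frac{\xi_{\bm k}}{\MM\dot\phi},\qquad
\langle\xi_{\bm k}(t)\xi_{-\bm k}(t')\rangle'=\frac{2\Gamma T}{a^3}\,\delta(t-t').
\end{equation}
A prime on a correlator removes $(2\pi)^3$ times the momentum delta function. The noise can be taken as white at the sound horizon if $T\gg H/c_s$.

At leading order in slow roll, $Q$ drops out of the left-hand side of Eq.~(\ref{langevin}). The noise remains, because $T/H$ is large. We therefore take
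\begin{equation}\label{limit}
Q\to0\qquad\text{at fixed}\qquad \alpha\equiv 2\pi Q\,\frac{T}{H}.
\end{equation}
The problem to be solved is that of the quantum field (\ref{cubic}), initially in the Bunch--Davies state and driven by the classical noise $\xi$. Its tree-level bispectrum is calculated below without further approximation. The effects left out of this problem are estimated in Sec.~\ref{sec:disc}.

\section{THE NON-GAUSSIANITY IN WARM $K$-INFLATION}

We define the nonlinear parameter of each triangle by
\begin{equation}
B_\zeta(k_1,k_2,k_3)=\tfrac65 f_{NL}\,[P_\zeta(k_1)P_\zeta(k_2)+\text{cyclic}].
\end{equation}
The sign is that of Planck \cite{Planck} and is opposite to that of Ref.~\cite{Shen2023}. The triangle inequalities are taken to be strict.

\subsection{The $\delta N$ part}

On the attractor, a frozen time shift $\psi$ changes the remaining number of e-folds by \cite{Lyth2005}
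\begin{equation}
\zeta=\delta N=-\int_t^{t+\psi}H\,dt=-H\psi+\tfrac12\epsilon\,(H\psi)^2+\cdots .
\end{equation}
The quadratic term gives $f_{NL}^{\delta N}=5\epsilon/6$. The coefficient depends on whether $\psi$ or $\delta\phi$ is the variable, but in either case it is slow-roll suppressed \cite{Shen2023}. From now on $\zeta=-H\psi$.

\subsection{The intrinsic part}

\subsubsection{The two-point function and the time integral}

Let $x=c_s/aH$ and $z=kx$. The free modes are
\begin{equation}
u_c=\cos z+z\sin z,\qquad u_s=\sin z-z\cos z,\qquad u_c-iu_s=U(iz),\qquad U(y)\equiv(1+y)e^{-y}.
\end{equation}
The retarded Green function of Eq.~(\ref{langevin}) is $[u_c(z)u_s(z')-u_s(z)u_c(z')]/(Hz'^3)$. Adding the vacuum and noise contributions gives
\begin{equation}\label{wightman}
\langle\zeta_{\bm k}(\infty)\zeta_{-\bm k}(t)\rangle'=\frac{A}{k^3}\,W(z),\qquad
W=U(iz)+\alpha\,C(z),\qquad A=\frac{H^4}{4X\MM c_s^3},
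\end{equation}
where
\begin{equation}
C(z)=\frac6\pi\int_z^\infty\frac{dz'}{z'^4}\,u_s(z')\,[u_c(z)u_s(z')-u_s(z)u_c(z')].
\end{equation}
This is the Keldysh propagator of Ref.~\cite{Salcedo2024} at zero friction. It is a bounded solution of $z^2C''-2zC'+z^2C=6u_s/\pi$. It is the only one, because every nonzero homogeneous solution has an amplitude growing like $z$.

With $E_1$ the exponential integral, set
\begin{equation}\label{D}
D(y)=-2e^{-y}-U(-y)E_1(2y),\qquad\text{so that}\qquad yD'=U(y)+y^2e^yE_1(2y).
\end{equation}
Differentiating again gives $y^2D''-2yD'-y^2D=-3U$, and $D(iz)$ is bounded at large $z$. Hence
\begin{equation}\label{C}
C(z)=\frac2\pi\im D(iz)=\frac{1}{i\pi}\sum_{\sigma=\pm1}\sigma D(i\sigma z).
\end{equation}
In particular $C(0)=1$, and $P_\zeta=A(1+\alpha)/k^3$ has the known weak-friction form \cite{Bastero2014}. So $\alpha$ is the ratio of thermal to vacuum power.

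The noise only shifts the interaction-picture field by a classical Gaussian field. Wick's theorem therefore holds with the contraction (\ref{wightman}). Insert it in the in-in formula $\langle\zeta^3\rangle=-2\im\int dt\,d^3x\,a^3\langle\zeta^3(\infty)\LL_3\rangle$, where $\LL_3$ is the cubic part of Eq.~(\ref{cubic}). Using $d/dt=-Hx\,d/dx$, we find
\begin{equation}\label{BI}
B_\zeta=-\left(\frac1{c_s^2}-1\right)\frac{A^2\,I}{(k_1k_2k_3)^3},\qquad
I=\im\int_0^\infty dx\,V[W_1,W_2,W_3].
\end{equation}
Here $W_j=W(k_jx)$ and $V=V_\nabla+3gc_s^2V_t$, with
\begin{equation}
V_\nabla[y_1,y_2,y_3]=\frac{\kappa_1y_1'y_2y_3+\kappa_2y_1y_2'y_3+\kappa_3y_1y_2y_3'}{x},\qquad
V_t[y_1,y_2,y_3]=\frac{y_1'y_2'y_3'}{x}.
\end{equation}
Primes now denote $d/dx$, and $\kappa_1=\bm k_2\cdot\bm k_3$ and cyclically. As usual, the interaction is switched off adiabatically as $x\to\infty$. Since $C$ is real there is no term of order $\alpha^3$, and
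\begin{equation}
I=I^{(0)}+\alpha I^{(1)}+\alpha^2I^{(2)}.
\end{equation}
Formulas without a label $\nabla$ or $t$ hold for each vertex and for their combination $V$.

\subsubsection{The basic integrals}

Equation (\ref{C}) splits each propagator into pieces of definite frequency, as is done numerically in Refs.~\cite{Salcedo2026a,Salcedo2026b}. Replace $\pm ik_j$ by a complex variable $p_j$ with $\re p_j>0$, and define
\begin{gather}
\Omega=p_1+p_2+p_3,\qquad q_j=\Omega-2p_j,\qquad s=p_1p_2+p_2p_3+p_3p_1,\nonumber\\
\Pi=p_1p_2p_3,\qquad P=p_1^2+p_2^2+p_3^2,\qquad \kappa_j=\tfrac12P-p_j^2 .
\end{gather}
At large $x$ every integrand below is $e^{-\Omega x}$ times an asymptotic power series. Its boundary value at $p_j=\pm ik_j$, where $\Omega\neq0$, is therefore the adiabatically switched integral.

Write $U_j=U(p_jx)$, $\bar U_j=U(-p_jx)$, $D_j=D(p_jx)$ and $\EE_j=E_1(2p_jx)$. The vertices are trilinear in the pairs $(y_j,y_j')$, and Eq.~(\ref{D}) says that
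\begin{equation}\label{split}
(D_j,D_j')=d_j-\EE_j\,(\bar U_j,\bar U_j'),\qquad d_j\equiv(-2,\;p_j+1/x)\,e^{-p_jx}.
\end{equation}
Direct substitution gives
\begin{align}
V[U_1,U_2,U_3]&=(v_0+v_1x+v_2x^2)\,e^{-\Omega x},\label{UUU}\\
V[U_1,d_2,U_3]&=\left[n_*\frac{1+\Omega x}{x^2}+n_0+n_1x\right]e^{-\Omega x}.\label{UdU}
\end{align}
For $V_t$ the coefficients are
\begin{equation}
v_0=v_1=n_*=0,\qquad v_2=-\Pi^2,\qquad n_0=p_1^2p_3^2,\qquad n_1=p_1^2p_2p_3^2 .
\end{equation}
For $V_\nabla$ they are
\begin{gather}
v_0=-\sum_j\kappa_jp_j^2,\qquad v_1=-\sum_j\kappa_jp_j^2(\Omega-p_j),\qquad v_2=-\Pi\sum_j\kappa_jp_j,\nonumber\\
n_*=\kappa_2,\qquad n_0=\kappa_2s+2\kappa_1p_1^2+2\kappa_3p_3^2,\qquad n_1=\kappa_2\Pi+2p_1p_3(\kappa_1p_1+\kappa_3p_3).
\end{gather}
We also need
\begin{align}
V_t[d_1,d_2,U_3]&=-p_3^2\,\frac{(1+p_1x)(1+p_2x)}{x^2}\,e^{-\Omega x},\nonumber\\
V_\nabla[d_1,d_2,U_3]&=-\left\{4\kappa_3p_3^2+2\,[\kappa_1(1+p_1x)+\kappa_2(1+p_2x)]\frac{1+p_3x}{x^2}\right\}e^{-\Omega x}.\label{ddU}
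\end{align}
The integral of Eq.~(\ref{UUU}) is the odd symmetric function $S=v_0/\Omega+v_1/\Omega^2+2v_2/\Omega^3$:
\begin{equation}\label{S}
S_\nabla=\frac{\Omega^3}{2}-\frac{3\Omega s}{2}+\frac{11\Pi}{2}-\frac{2s^2}{\Omega}-\frac{2s\Pi}{\Omega^2}+\frac{6\Pi^2}{\Omega^3},\qquad
S_t=-\frac{2\Pi^2}{\Omega^3}.
\end{equation}

Let $L_j=\ln(\Omega/2p_j)$. The integrals that contain $E_1$ are
\begin{equation}\label{N}
\int_0^\infty e^{-q_1x}\EE_1\,dx=\frac{L_1}{q_1},\qquad
\int_0^\infty xe^{-q_1x}\EE_1\,dx=\frac{L_1}{q_1^2}-\frac1{\Omega q_1},
\end{equation}
and
\begin{gather}
\int_0^\infty x^ne^{q_3x}\EE_1\EE_2\,dx=\left(-\frac{\partial}{\partial p_3}\right)^n\frac{\Lambda}{-q_3},\label{M}\\
\Lambda(p_1,p_2,p_3)=-\Li\!\left(-\frac{q_1}{2p_1}\right)-\Li\!\left(-\frac{q_2}{2p_2}\right)-\frac{\pi^2}{6}-\frac12\ln^2\frac{p_1}{p_2}.\nonumber
\end{gather}
To prove Eq.~(\ref{M}) for $n=0$, multiply the left side by $-q_3$ and integrate by parts. This gives $\int_0^\infty(1-e^{q_3x})(e^{-2p_2x}\EE_1+e^{-2p_1x}\EE_2)\,dx/x$. That expression vanishes at $q_3=0$, and its $p_3$ derivative is $L_1/q_1+L_2/q_2$. The same is true of $\Lambda$. All branches are principal for $\re p_j>0$.

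The terms with $x^{-2}$ diverge separately at $x=0$, although Eq.~(\ref{BI}) converges there. Cut them off at $x_0\to0$ and put $\bar x_0=e^{\gamma_E}x_0$. Then
\begin{align}
\int_{x_0}^\infty\frac{(1+p_1x)(1+p_2x)}{x^2}e^{-\Omega x}dx&=p_3\ln(\Omega\bar x_0)+\frac{p_1p_2}{\Omega}-\Omega+\frac1{x_0},\label{cut1}\\
\int_{x_0}^\infty\frac{1+q_1x}{x^2}e^{-q_1x}\EE_1\,dx&=-\Omega\ln(\Omega\bar x_0)+\left(q_1-\frac1{x_0}\right)\ln(2p_1\bar x_0)+2p_1+\Omega-\frac1{x_0}.\label{cut2}
\end{align}
The cutoff cancels in the sums over signs. The rest is homogeneous of degree three, so its value at $p_j=i\sigma_jk_j$ is $i^3$ times its value at $p_j=\sigma_jk_j-i0$.

\subsubsection{The vacuum and interference terms}

The vacuum term is $I^{(0)}=\im(i^3S)=-S(k_1,k_2,k_3)$, which is the cold result \cite{Chen2007}.

For the interference term let $G=\int V[D_1,U_2,U_3]\,dx$. Equation (\ref{C}) gives
\begin{equation}
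I^{(1)}=-\frac1\pi\sum_{\rm cyc}\sum_{\sigma=\pm1}\sigma\im G(\sigma k_1,k_2,k_3).
\end{equation}
The $n_*$ term of Eq.~(\ref{UdU}) is a total derivative, so the piece with $d_1$ has no logarithm. By Eqs.~(\ref{split}) and (\ref{N}), $G=-S(-p_1,p_2,p_3)L_1$ plus a real rational function. For $\sigma=1$ the logarithm is real. For $\sigma=-1$ the triangle inequality gives $\Omega>0$, so $\im L_1=\pi$. Therefore
\begin{equation}\label{I1}
I^{(1)}=-3S(k_1,k_2,k_3)=3I^{(0)}.
\end{equation}

\subsubsection{The thermal term}

Let $F=\int V[D_1,D_2,U_3]\,dx$. Equation (\ref{C}) gives $I^{(2)}=\pi^{-2}\sum_{\rm cyc}\sum\sigma_1\sigma_2\re F(\sigma_1k_1,\sigma_2k_2,k_3)$. The integrals (\ref{cut1}) and (\ref{cut2}) are multiplied by factors even in every $p_j$. Only their parts $p_3\ln|\Omega|+p_1p_2/\Omega$ and $-\Omega\ln|\Omega|$ survive the sum. What remains of $\re F$ is odd under reversal of all the $p_j$, so
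\begin{equation}\label{signsum}
I^{(2)}=\frac1{2\pi^2}\sum_{\sigma_1,\sigma_2,\sigma_3}\sigma_1\sigma_2\sigma_3\sum_{\rm cyc}\re F\,\Big|_{p_j=\sigma_jk_j}.
\end{equation}

Write $\doteq$ between expressions that agree after this signed sum and symmetrization in the momenta. A term even in some $p_j$ is $\doteq0$. Reversing one $p_j$ costs a minus sign, and indices may be permuted freely. Define
\begin{equation}\label{lambda}
\lambda_j=\ln\left|\frac{q_j}{2p_j}\right|=\ln\left|1-\frac{\Omega}{2p_j}\right|.
\end{equation}

Expand $F$ using Eq.~(\ref{split}) and integrate with Eqs.~(\ref{N})--(\ref{cut2}). The coefficient of $\Lambda$ is $S(-p_1,-p_2,p_3)$, and in that term we reverse both $p_1$ and $p_2$. In the terms proportional to the two integrals (\ref{N}), including those from derivatives of $\Lambda$, we reverse $p_1$. This gives
\begin{equation}\label{three}
\sum_{\rm cyc}\re F\doteq S\sum_{\rm cyc}\re\Lambda(-p_1,-p_2,p_3)+\sum_{\rm perm}\left[\lambda_1\varrho-\frac{\omega}{\Omega q_1}\right]+Z .
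\end{equation}
The second sum has six terms. With $\tilde v_n=v_n(p_1,-p_2,p_3)$,
\begin{equation}
\omega=n_1+\frac{\tilde v_2}{q_2},\qquad
\varrho=\frac1\Omega\left(n_0+\frac{\tilde v_1}{q_2}+\frac{2\tilde v_2}{q_2^2}\right)+\frac{\omega}{\Omega^2}.
\end{equation}
The term $Z$ collects Eq.~(\ref{ddU}) and the $n_*$ terms:
\begin{equation}
Z_t=-\sum_jp_j^3\,\ln|\Omega|-\Pi,\qquad
Z_\nabla=2\sum_j\kappa_jp_j\,(\ln|\Omega|-1)-q_1q_2q_3 .
\end{equation}
We reduce Eq.~(\ref{three}) in four steps.

\emph{Dilogarithms.} The function $\Lambda(-p_1,-p_2,p_3)$ contains $\Li(q_2/2p_1)$ and $\Li(q_1/2p_2)$. Since $q_2+q_3=2p_1$, the six dilogarithms in the cyclic sum form three pairs with arguments $y$ and $1-y$. Euler's identity $\re[\Li(y)+\Li(1-y)]=\pi^2/6-\ln|y|\ln|1-y|$ removes them all. Also, $\re\ln^2(p_1/p_2)=\ln^2|p_1/p_2|-\pi^2$ when $p_1p_2<0$. Hence
\begin{align}
\sum_{\rm cyc}\re\Lambda(-p_1,-p_2,p_3)
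&=\sum_{\rm cyc}\left[\ln\left|\frac{q_2}{2p_1}\right|\ln\left|\frac{q_3}{2p_1}\right|-\frac12\ln^2\left|\frac{p_1}{p_2}\right|\right]-\pi^2\Theta\nonumber\\
&=\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1-\pi^2\Theta ,
\end{align}
where $\Theta=1$ if the three signs agree and $\Theta=0$ otherwise. The $\Theta$ term contributes $-S(k_1,k_2,k_3)$ to $I^{(2)}$.

\emph{Logarithms with poles.} Put $w=p_1p_3$. Since $q_2=\Omega-2p_2$, partial fractions in $\Omega$ at fixed $p_2$ and $w$ give
\begin{align}
\varrho_t&=\frac{3p_2w^2}{2\Omega^2}+\frac{3w^2}{4\Omega}-\frac{p_2w^2}{q_2^2}+\frac{w^2}{4q_2},\nonumber\\
\varrho_\nabla&=-\frac{9p_2w^2}{2\Omega^2}+\frac{3w^2}{4\Omega}+\frac{3p_2w^2}{q_2^2}+\frac{w^2-4p_2^2w}{4q_2}+\varrho_0,\\
\varrho_0&=-p_1^3-p_3^3+(w-p_2^2)(p_1+p_3)+p_2(p_1^2+p_3^2)-\tfrac12\Pi .\nonumber
\end{align}
Reversing $p_2$ and then exchanging $1\leftrightarrow3$ sends $q_2$ to $\Omega$ and $\lambda_1$ to $\lambda_1+\ln|p_1/p_3|$. The last logarithm is antisymmetric and drops out. So $\lambda_1h(p_2,w)/q_2^n\doteq-\lambda_1h(-p_2,w)/\Omega^n$ for any $h$, and
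\begin{equation}
\lambda_1\varrho_t\doteq\lambda_1\left[\frac{p_2w^2}{2\Omega^2}+\frac{w^2}{2\Omega}\right],\qquad
\lambda_1(\varrho_\nabla-\varrho_0)\doteq\lambda_1\left[-\frac{3p_2w^2}{2\Omega^2}+\frac{w^2+2p_2^2w}{2\Omega}\right].
\end{equation}

\emph{Logarithms without poles.} A cubic monomial $h\neq\Pi$ is even in some variable, so $h\ln|p_j|\doteq0$. It follows that $\lambda_1h(p_1,p_2,p_3)\doteq-h(-p_1,p_2,p_3)\ln|\Omega|$. For $V_t$ this gives $Z_t\doteq-\sum_jp_j^3\lambda_j-\Pi$. For $V_\nabla$ we have $\varrho_0+(2\leftrightarrow3)=-2p_1^3-p_2^3-p_3^3+2p_1^2(p_2+p_3)-\Pi$, and so
\begin{equation}
\sum_{\rm perm}\lambda_1\varrho_0+2\sum_j\kappa_jp_j\ln|\Omega|\doteq-\Omega P\ln|\Omega|-\Pi\sum_j\lambda_j\doteq-\sum_j(p_jP+\Pi)\lambda_j .
\end{equation}

\emph{Rational terms.} The product $\Omega q_j$ is even in $p_j$, and $1/(q_1q_2)=(1/q_1+1/q_2)/2p_3$. Hence $\Pi^2/(\Omega q_1q_2)\doteq0$, and $\omega$ contributes nothing for $V_t$. For $V_\nabla$,
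\begin{equation}
\omega=n_1-\tfrac12\Pi\Omega^2+2p_2w^2+3\Pi^2/q_2 .
\end{equation}
Drop the last term, add $(2\leftrightarrow3)$ and keep the part odd in $p_1$. This leaves $\Pi(p_2+p_3)^2-p_1(p_2^2+p_3^2)\Omega q_1$. Using $\Omega+q_1=2(p_2+p_3)$, we get
\begin{equation}
-\sum_{\rm perm}\frac{\omega}{\Omega q_1}\doteq-\sum_{\rm cyc}\frac{\Pi(p_2+p_3)}{\Omega}=-2\Pi .
\end{equation}
This cancels the rational part of $Z_\nabla$, because $-q_1q_2q_3\doteq2\Pi$ and $\sum_j\kappa_jp_j\doteq0$.

\subsubsection{The result}

Collecting the four steps gives $I^{(2)}=-S+J/\pi^2$, where
\begin{gather}
J=\JJ(k_1,k_2,k_3)-\JJ(-k_1,k_2,k_3)-\JJ(k_1,-k_2,k_3)-\JJ(k_1,k_2,-k_3),\label{J}\\
\JJ(p_1,p_2,p_3)=S\,(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)+\sum_{j=1}^3R_j\lambda_j+R_0 .
\end{gather}
The functions $S$ and $\lambda_j$ are given in Eqs.~(\ref{S}) and (\ref{lambda}). The remaining coefficients are
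\begin{align}
R_1^\nabla&=p_1^2\left[\frac{(p_2-p_3)^2}{2\Omega}-\frac{3p_2p_3(p_2+p_3)}{2\Omega^2}\right]-p_1P,& R_0^\nabla&=0,\nonumber\\
R_1^t&=p_1^2\left[\frac{p_2^2+p_3^2}{2\Omega}+\frac{p_2p_3(p_2+p_3)}{2\Omega^2}\right]-p_1^3,& R_0^t&=-\Pi ,
\end{align}
with $R_2$ and $R_3$ obtained cyclically. Thus $I=-(1+3\alpha+\alpha^2)S+\alpha^2J/\pi^2$. In terms of the thermal fraction of the power, $\beta=\alpha/(1+\alpha)$, we arrive at
\begin{equation}\label{main}
\boxed{\;f_{NL}^{int}=\frac56\left(\frac1{c_s^2}-1\right)
\frac{(1+\beta-\beta^2)\,(S_\nabla+3gc_s^2S_t)-(\beta/\pi)^2\,(J_\nabla+3gc_s^2J_t)}{k_1^3+k_2^3+k_3^3}\;}
\end{equation}
where $S_\nabla$ and $S_t$ are evaluated at $p_j=k_j$.

\subsection{Discussion of the result and restrictions on the parameters}\label{sec:disc}

\emph{Equilateral triangles.} At $k_j=1$ we have $S_\nabla=-17/18$ and $S_t=-2/27$, while
\begin{align}
J_\nabla&=4\ln2+\tfrac53\ln^22-9\ln2\,\ln\tfrac32\approx1.0439,\nonumber\\
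J_t&=-4+\tfrac53\ln2-9\ln\tfrac32+\tfrac{52}{9}\ln^22-12\ln2\,\ln\tfrac32\approx-7.0906 .
\end{align}
Therefore
\begin{equation}\label{eq}
f_{NL}^{eq}=-\left(\frac1{c_s^2}-1\right)\left[\frac{85}{324}(1+\beta-\beta^2)+0.0294\,\beta^2\right]
-g(1-c_s^2)\left[\frac5{81}(1+\beta-\beta^2)-0.5987\,\beta^2\right].
\end{equation}
At $\beta=0$ these are the known cold values \cite{Chen2007,Senatore2010}.

In warm $k$-inflation $g=1$ and $c_s\ll1$, so only the first bracket matters. It is concave in $\beta$. It equals $0.262$ at $\beta=0$, peaks at $0.336$ for $\beta\approx0.56$, and equals $0.292$ at $\beta=1$. With Eq.~(\ref{sumrule}), we have at every temperature
\begin{equation}\label{bound}
\frac{0.26}{c_s^2}<-f_{NL}^{eq}<\frac{0.34}{c_s^2},\qquad
3.1<\frac{-\epsilon f_{NL}^{eq}}{1+r/\LL_X}<4.1 .
\end{equation}

Other Lagrangians can be more sensitive to the noise. The Dirac--Born--Infeld Lagrangian has $g=1/c_s^2$. For it, $f_{NL}^{eq}/(c_s^{-2}-1)$ goes from $-35/108$ at $\beta=0$ to $+0.245$ at $\beta=1$, changing sign at $\alpha\approx4.3$.

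\emph{Comparison with the freeze-out estimate.} The final estimate of Ref.~\cite{Shen2023} is $(1/c_s^2+r/\LL_X)^2=(1+Q)^2/c_s^4$. It omits a prefactor of order $c_s^2$ that is present in Eq.~(52) of that paper. With the prefactor restored, that equation reduces to $\frac56(c_s^{-2}-1)\ln[3(1+Q)/c_s^2]$. Equation (\ref{main}) has neither the second power of $1/c_s^2$ nor the logarithm. For $\epsilon=0.03$ and $r=\LL_X$, so that $c_s^2\simeq1/800$, the two estimates give about $6\times10^5$ and $5\times10^3$. Equation (\ref{eq}) gives a magnitude between about $210$ and $270$.

\emph{Folded triangles.} Let $k_2+k_3-k_1\to0$. In the term of Eq.~(\ref{J}) with $\Omega\to0$ we have $\lambda_j=-\Omega/2p_j+O(\Omega^2)$. Since $\sum_{i<j}1/p_ip_j=\Omega/\Pi$, the factor multiplying $S$ is $O(\Omega^3)$. The poles in $\sum_jR_j\lambda_j$ also cancel, so this term is finite.

In each of the other three terms one $\lambda_j$ diverges and the other two add up to zero. At $q_j=0$ one has $R_j^\nabla=-\frac74p_j^3+\frac58\Pi$ and $R_j^t=-\frac34p_j^3-\frac38\Pi$. Adding the three terms gives the same answer for both vertices:
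\begin{equation}
J_{\nabla,t}=\frac{27}{8}\,k_1k_2k_3\,\ln\frac{k_1}{k_2+k_3-k_1}+\text{finite terms}.
\end{equation}
Classical fluctuations usually produce poles on the fold \cite{Green2020}, which signal on-shell processes that change the distribution \cite{Green2022}. Their absence here has a simple reason. Inside the sound horizon the noise builds up the occupation number $3\alpha/(2\pi z)$. This is a Rayleigh--Jeans distribution, for which on-shell decay and fusion balance.

\emph{Squeezed triangles.} Let $k_1\ll k_2\simeq k_3$ with $\mu=(k_2-k_3)/k_1$ fixed. The cold shape $S$ is of order $k_1^2$. Expanding Eq.~(\ref{J}), with $\lambda_2$ and $\lambda_3$ kept to second order in the terms where $\Omega$ is small, gives $J\simeq k_1k_2^2\,[j(\mu)+j(-\mu)]$ with
\begin{align}
j_\nabla(\mu)&=\left[\frac{9}{2(1+\mu)^2}-\frac{6}{1+\mu}-\frac{3\mu}{2}\right]\ln\frac{1-\mu}{2}+\frac{9}{4(1+\mu)}-\frac32,\nonumber\\
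j_t(\mu)&=-\left[\frac{3}{2(1+\mu)^2}+3\mu\right]\ln\frac{1-\mu}{2}-\frac{3}{4(1+\mu)}-3 .\label{squeezed}
\end{align}
So $f_{NL}^{int}$ vanishes in the squeezed limit, but only as $k_1/k_2$. This is one power more slowly than in the cold model.

This limit can be checked without the reduction above. Set $k_2=k_3=1$. The term linear in $k_1$ in Eq.~(\ref{BI}) comes from $x\sim1/k_1$, where the short modes obey $C\simeq(3/\pi)(\sin x+\cos x/2x)$. Their oscillation averages are
\begin{equation}
\overline{2Cu_s}=-\overline{2C'u_s'}=\frac{3}{2\pi},\qquad \overline{C^2}=\overline{C'^2}=\frac{9}{2\pi^2}.
\end{equation}
For the long mode, $\int_0^\infty C'(z)\,dz/z=(2/\pi)(\ln2-1)$ and $\int_0^\infty u_s'(z)\,dz/z=1$. Hence $\pi^2I^{(2)}/k_1\to3(\ln2-1)\pm9/2$, with the upper sign for $V_\nabla$ and the lower for $V_t$. Both values equal $2j(0)$ from Eq.~(\ref{squeezed}).

\emph{Neglected terms.} The following is power counting and is not part of the exact calculation. We take the triangle as fixed and assume that $c_s$, $\Gamma$ and $T$ vary slowly. Finite $Q$, the variation of the coefficients and mixing with gravity then give relative corrections of slow-roll order, up to logarithms. The limit is not uniform near degenerate triangles, where damping and the breakdown of the white-noise description matter.

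The radiation density contrast $\delta_\gamma$ and velocity $\bm v$ obey \cite{Bastero2014,Mirbabayi2022}
\begin{equation}
\dot\delta_\gamma+4H\delta_\gamma+\frac{4\nabla\cdot\bm v}{3a}=4H\left(2\dot\psi+\frac{\delta\Gamma}{\Gamma}-\frac{\xi}{\Gamma\dot\phi}\right),\qquad
\dot{\bm v}+4H\bm v+\frac{\nabla\delta_\gamma}{4a}=-\frac{3H\nabla\psi}{a}.
\end{equation}
At tree level only the parts correlated with the final $\zeta$ enter. These vary at the rate $H$ when $k/a\sim H/c_s$, so the fluid responds quasi-statically. This gives $v\sim(c_s/Q)H\psi$ and $\delta_\gamma\sim(1+c_s^2/Q)H\psi$. The omitted couplings are $\Gamma\bm v\cdot\nabla\psi$, $\Gamma v^2$, $\xi\delta_\gamma$ and those containing $\delta\Gamma$. They change $f_{NL}$ by $O(1+L_*)$, where $L_*=c_s^2/Q=\LL_X/r$. This is small compared with Eq.~(\ref{main}) when $c_s\ll1$ and $r/\LL_X\gg c_s^2$. That range includes the dissipation-dominated backgrounds with $r\gg\LL_X$.

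\emph{Observations.} Planck finds $f_{NL}^{\rm equil}=-26\pm47$ at 68\% confidence \cite{Planck}. If $f_{NL}^{eq}$ is read as the amplitude of the equilateral template, Eq.~(\ref{bound}) requires
\begin{equation}
\epsilon\gtrsim0.026\,(1+r/\LL_X)
\end{equation}
at two standard deviations. A strongly dissipative background is then hard to reconcile with slow roll. This number is only indicative, because $J$ is not the equilateral template. The dedicated analysis of Ref.~\cite{Salcedo2026a} starts at $3Q=0.02$, which is above the range allowed by Eq.~(\ref{eps}) for $\epsilon\lesssim0.07$. Equation (\ref{main}) supplies the template for that range.

\section{CONCLUSIONS AND DISCUSSIONS}

Slow roll and stability place warm $k$-inflation in the regime of small sound speed and weak friction, while the thermal noise can have any strength. In this regime the tree-level bispectrum of the kinetic interactions is the elementary function (\ref{main}). It is the cold shape multiplied by $1+\beta-\beta^2$, plus one thermal shape with weight $\beta^2$. The thermal shape grows logarithmically at the fold and falls linearly in the squeezed limit, with coefficients that are now known exactly.

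The temperature changes the equilateral amplitude of the model by less than 30\%. Dissipation acts mainly by lowering the sound speed at fixed $\epsilon$, so $|f_{NL}|$ grows linearly with $r/\LL_X$. The thermal origin of the perturbations is therefore better sought in the shape than in the amplitude.

The calculation assumes Gaussian white noise and is of leading order in $Q$ and in slow roll. The corrections from the radiation fluid and the metric have been estimated but not calculated. A firm observational limit requires projecting Eq.~(\ref{main}) onto the data.

\end{document}
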